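# A SHORT PROOF OF THE LIMIT LAWS OF ESTIMATORS FOR CRITICAL MULTI-TYPE GALTON–WATSON PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a single short proof of Chi's limit laws for a large sample of trees from a critical multi-type Galton–Watson process. It covers the stable limit of additive functions and the joint higher-order limits for the relative frequencies of types and of branching rules, under the original second moment condition. The sample is revealed one particle at a time, and the limit is read off from an explicit product that is nearly a martingale. The same exploration gives the consistency of the estimator of the right eigenvector of the mean matrix.

**1. Introduction.** The subject of this article is a sample of $N$ independent trees from a critical multi-type Galton–Watson (GW) process. Chi [5] proved that the numbers of particles of the various types, and more generally all integrable additive functions of the sample, have stable limits of exponent $\frac12$ on the scale $N^2$. He also found the non-Gaussian fluctuations of the relative frequencies of types and of branching rules. Our purpose is to prove these results more simply.

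The proofs in [5] start from the nonlinear system satisfied by the characteristic functions of a single tree. They extract subsequences along which ratios of the unknowns converge, establish the order of the unknowns, and identify the cluster points. This is done separately for each of three limit laws. The first-order law for the numbers of particles can also be deduced from Miermont's invariance principle for multi-type forests [9], which rests on the single-type invariance principle, an ancestral decomposition and an induction on the number of types. The exact law of these numbers was obtained by Chaumont and Liu [3] from a multivariate ballot theorem.

We do not analyze the nonlinear system. Instead, we reveal the particles one by one and give explicit weights to those still waiting to reproduce. The weights come from one quadratic equation and one linear system. They make the expectation of a certain product change by a relative amount $o(N^{-2})$ at each step. A discount of $e^{-\theta/N^2}$ per particle makes the sum of these changes $o(1)$, and is then removed. All three limit laws follow from this one computation. It needs no subsequences, no a priori estimates, no convergence of types and no invariance principle. The only results it uses are the Perron–Frobenius theorem and standard facts about characteristic functions.

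The ingredients have a long history. Our Lemma 2 is an approximate form of Wald's identity [12]. Its exact form is the inversion relation for the total progeny that goes back to Otter [10] and Good [6]. Chaumont and Marolleau [4] prove a continuous counterpart of that relation with exponential martingales. Martingales indexed by the individuals of a multi-type process appear in Asmussen and Keiding [1]. Centering by means of a Poisson equation is the device of Gordin and Lifšic [7], and its use at second order is the perturbed test function method [11]. The vector $\boldsymbol\eta$ below and the limiting quadratic equations are from [5]. What we add is their combination with the discount into a direct verification.

Section 2 states the results, and Section 3 contains two short lemmas. The central argument is in Section 4. Sections 5 and 6 specialize it to types and to branching rules. Section 7 treats the right eigenvector.

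We close this section with notation. The types are $\mathcal V=\{1,\dots,V\}$. A particle of type $s$ has offspring vector $\mathbf n\in\{0,1,\dots\}^V$ with probability $p_s(\mathbf n)$, and we then say that it applies the rule $s\to\mathbf n$. The mean matrix is $M_{sr}=\sum_{\mathbf n}p_s(\mathbf n)n_r$. As in [5], some power of $M$ is positive, its largest eigenvalue is $1$, and the trees are a.s. finite. (The last condition only excludes the case where every particle has exactly one child; see [2], Chapter V.)

Throughout, $\omega_1,\omega_2,\dots$ are i.i.d. trees with root of a fixed type $k$. A tree $\omega$ has $|\omega|$ particles, of which $f(s;\omega)$ have type $s$ and $f(s\to\mathbf n;\omega)$ apply the rule $s\to\mathbf n$. Put $\mathbf f(\omega)=(f(s;\omega))_{s\in\mathcal V}$. The depth of a particle $x$ is $|x|$. Vectors are columns, $\mathbf 1=(1,\dots,1)^t$, and $\mathbf x\cdot\mathbf y=\sum_s x_sy_s$, without conjugation.

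PERRON–FROBENIUS THEOREM ([2], Chapter V). *There are positive vectors $\mathbf u,\mathbf v$ with $M\mathbf u=\mathbf u$, $\mathbf v^tM=\mathbf v^t$ and $\mathbf v\cdot\mathbf 1=\mathbf v\cdot\mathbf u=1$. With $R=M-\mathbf u\mathbf v^t$, one has $M^d-\mathbf u\mathbf v^t=R^d\to0$ as $d\to\infty$. In particular, $I-R$ is invertible.*

**2. Main results.** Let $\mathbf X$ have the law $Q=\sum_sv_sp_s$. We assume throughout that

$$E_Q(\mathbf X\cdot\mathbf u)^2<\infty,\tag{2.1}$$

that is, that every $p_s$ has finite second moments. Put

$$H=E_Q(\mathbf X\cdot\mathbf u)^2-\sum_sv_su_s^2 .$$

We shall see that $H>0$. Let $\xi$ be the positive stable variable with $Ee^{it\xi}=\exp\{-(1-i\operatorname{sign}t)\sqrt{|t|}\}$. Theorems 1–4 are numbered as in [5].

THEOREM 1. *As $N\to\infty$,*

$$\frac1{N^2}\sum_{n=1}^N\mathbf f(\omega_n)\xrightarrow{\mathcal D}\frac{u_k^2\,\xi}{H}\,\mathbf v .$$

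The version for general additive functions, Theorem 5 of [5], is Corollary 1 below. The next result gives the fluctuations of the estimator $\hat{\mathbf v}_N=\sum_{n\le N}\mathbf f(\omega_n)/\sum_{n\le N}|\omega_n|$.

THEOREM 2. *As $N\to\infty$,*

$$\Big(\frac1N\sum_{n=1}^N\big(\mathbf f(\omega_n)-|\omega_n|\mathbf v\big),\ \frac1{N^2}\sum_{n=1}^N|\omega_n|\Big)\xrightarrow{\mathcal D}(\mathbf Z,W),$$

*where $Ee^{i\mathbf c\cdot\mathbf Z+iKW}=e^{zu_k+i\eta_k}$ for $\mathbf c\in\mathbb R^V$ and $K\in\mathbb R$. Here $\boldsymbol\eta=(I-R)^{-1}(\mathbf c-(\mathbf c\cdot\mathbf v)\mathbf 1)$, and $z$ is the unique root with nonpositive real part of*

$$Hz^2+2iAz+B+2iK=0,\tag{2.2}$$

*with*

$$A=\operatorname{Cov}_Q(\mathbf X\cdot\mathbf u,\mathbf X\cdot\boldsymbol\eta)-\sum_sv_su_s(\eta_s-c_s)-\mathbf c\cdot\mathbf v,$$

$$B=-\operatorname{Var}_Q(\mathbf X\cdot\boldsymbol\eta)+\sum_sv_s(c_s-\eta_s)^2-(\mathbf c\cdot\mathbf v)^2 .$$

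*Consequently, $N(\hat{\mathbf v}_N-\mathbf v)\xrightarrow{\mathcal D}\mathbf Z/W$.*

For the offspring probabilities, fix a type $j$ and distinct vectors $\mathbf n_1,\dots,\mathbf n_\ell$. Let $q_\mu=p_j(\mathbf n_\mu)$ and $\mathbf F(\omega)=(f(j\to\mathbf n_\mu;\omega))_{\mu\le\ell}$. The maximum likelihood estimator of $\mathbf q$ is $\hat{\mathbf q}_N=\sum_{n\le N}\mathbf F(\omega_n)/\sum_{n\le N}f(j;\omega_n)$, defined arbitrarily if the denominator vanishes.

THEOREM 3. *As $N\to\infty$,*

$$\Big(\frac1N\sum_{n=1}^N\big(\mathbf F(\omega_n)-f(j;\omega_n)\mathbf q\big),\ \frac1{N^2}\sum_{n=1}^Nf(j;\omega_n)\Big)\xrightarrow{\mathcal D}(\mathbf Z,W),$$

*where $Ee^{i\mathbf c\cdot\mathbf Z+iKW}=e^{zu_k}$ for $\mathbf c\in\mathbb R^\ell$ and $K\in\mathbb R$. Here $z$ is the unique root with nonpositive real part of*

$$Hz^2+v_j(2iAz+B+2iK)=0,\tag{2.3}$$

*with*

$$A=\sum_\mu c_\mu q_\mu(\mathbf n_\mu\cdot\mathbf u)-(\mathbf c\cdot\mathbf q)u_j,\qquad B=(\mathbf c\cdot\mathbf q)^2-\sum_\mu q_\mu c_\mu^2 .$$

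*Consequently, $N(\hat{\mathbf q}_N-\mathbf q)\xrightarrow{\mathcal D}\mathbf Z/W$.*

The right eigenvector is estimated from the sums $S(\omega,\lambda)=\sum_{x\in\omega}\lambda^{|x|}$.

THEOREM 4. *Suppose every $p_s$ has finite fourth moments. If $\lambda_N\in(0,1)$, $\lambda_N\to1$ and $\sum_NN^{-2}(1-\lambda_N)^{-2}<\infty$, then*

$$\frac{1-\lambda_N}N\sum_{n=1}^NS(\omega_n,\lambda_N)\to u_k\qquad\text{a.s.}$$

REMARK. These statements correct the arXiv text of [5] in three small ways.

1. The root $z$ has negative real part unless it is a double root, which can occur only when $K=0$. This is why we write "nonpositive."
2. The constant $B$ of Theorem 3 is printed with the opposite sign in (2.14) of [5]. An example in Section 6 confirms the sign given here.
3. The condition $\lambda_N\to1$ is used, but not stated, in Theorem 4 of [5]. Section 7 shows that it is needed.

**3. Preliminaries.** For a complex function $g(s,\mathbf n)$ of the rules, write

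$$p_s[g]=\sum_{\mathbf n}p_s(\mathbf n)g(s,\mathbf n),\qquad\langle g\rangle=\sum_sv_s\,p_s[g].$$

We say that $g\in L^r$ if $\langle|g|^r\rangle<\infty$, and that $g$ is *centered* if $p_s[g]=0$ for every $s$. For $\mathbf w\in\mathbb C^V$, define

$$\nabla\mathbf w(s,\mathbf n)=\mathbf n\cdot\mathbf w-w_s .$$

This function is in $L^2$ by (2.1), and $p_s[\nabla\mathbf w]=(M\mathbf w-\mathbf w)_s$. In particular, $D:=\nabla\mathbf u$ is centered and $\langle D^2\rangle=H$. Since the trees are finite, some type $s$ has $p_s(\mathbf 0)>0$. As $D(s,\mathbf 0)=-u_s\ne0$, it follows that $H>0$.

LEMMA 1. *Let $g\in L^1$ with $\langle g\rangle=0$, and put $\boldsymbol\eta=(I-R)^{-1}(p_s[g])_{s\in\mathcal V}$. Then $\mathbf v\cdot\boldsymbol\eta=0$ and $g+\nabla\boldsymbol\eta$ is centered.*

PROOF. Since $\mathbf v^tR=0$, we have $\mathbf v\cdot\boldsymbol\eta=\mathbf v\cdot(I-R)\boldsymbol\eta=\langle g\rangle=0$. Hence $M\boldsymbol\eta=R\boldsymbol\eta$, which gives $p_s[\nabla\boldsymbol\eta]=-p_s[g]$. □

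Let $T=\sum_{n\le N}|\omega_n|$. List the particles of $\omega_1,\dots,\omega_N$ in breadth-first order as $x_1,\dots,x_T$, starting with the $N$ roots. Write $g(x)$ for the value of $g$ at the rule applied by $x$. The *additive function* of the sample associated with $g$ is

$$\Sigma_Ng=\sum_{m=1}^Tg(x_m).$$

Let $\mathcal F_m$ be generated by the rules applied by the first $m\wedge T$ particles. The event $\{T>m\}$ is in $\mathcal F_m$. On this event, $\mathcal F_m$ determines the depth and the type $s$ of $x_{m+1}$, and the offspring vector of $x_{m+1}$ has conditional law $p_s$.

For $m\le T$, let $\mathbf Y_m$ count by type the *waiting* particles: the roots and the children of $x_1,\dots,x_m$, other than $x_1,\dots,x_m$ themselves. Each step removes one waiting particle and adds its children, so

$$Nw_k+\sum_{l=1}^m\nabla\mathbf w(x_l)=\mathbf Y_m\cdot\mathbf w,\qquad\mathbf Y_m\ge\mathbf 0,\qquad\mathbf Y_T=\mathbf 0 .\tag{3.1}$$

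LEMMA 2. *Let $h$ be a function of the rules with $\operatorname{Re}h\le-\delta<0$, and let $\operatorname{Re}w_s\le0$ for all $s$. If $|p_s[e^{h+\nabla\mathbf w}]-1|\le\varepsilon$ for all $s$, then*

$$\big|Ee^{\Sigma_Nh}-e^{Nw_k}\big|\le\frac{\varepsilon}{1-e^{-\delta}} .$$

PROOF. Put

$$\Pi_m=\exp\Big\{Nw_k+\sum_{l\le m\wedge T}(h+\nabla\mathbf w)(x_l)\Big\}.$$

By (3.1), $|\Pi_m|\le e^{-\delta(m\wedge T)}$, and $\Pi_m=e^{\Sigma_Nh}$ for $m\ge T$. Conditioning on $\mathcal F_m$ gives

$$|E\Pi_{m+1}-E\Pi_m|\le\varepsilon\,E\big[|\Pi_m|;\,T>m\big]\le\varepsilon e^{-\delta m}.$$

Sum over $m\ge0$, and use $\Pi_0=e^{Nw_k}$ and bounded convergence. □

**4. The joint limit of additive functions.** Let $a\in L^2$ be real and centered, and let $b\in L^1$ be real. For $\theta\ge0$, consider the equation

$$Hz^2+2i\langle aD\rangle z-\langle a^2\rangle+2i\langle b\rangle=2\theta .\tag{4.1}$$

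One of its roots is

$$z_\theta=-\frac1H\Big(i\langle aD\rangle+\sqrt{H\langle a^2\rangle-\langle aD\rangle^2+2H(\theta-i\langle b\rangle)}\,\Big),\tag{4.2}$$

with the principal square root. By the Cauchy–Schwarz inequality, the radicand has real part at least $2H\theta$. So $z_\theta$ is the only root with nonpositive real part, and $\operatorname{Re}z_\theta<0$ if $\theta>0$. Moreover, $z_\theta$ is continuous in $\theta$ and in the three averages that appear in (4.2).

THEOREM 5. *For such $a$ and $b$,*

$$\lim_{N\to\infty}E\exp\Big\{\frac iN\Sigma_Na+\frac i{N^2}\Sigma_Nb\Big\}=e^{z_0u_k}.$$

Before proving this, we derive the first-order laws from it.

PROOF OF THEOREM 1. If $a=0$, then $z_0=-(1-i\operatorname{sign}\langle b\rangle)\sqrt{|\langle b\rangle|/H}$. So Theorem 5 reads

$$Ee^{i\Sigma_Nb/N^2}\to Ee^{i\langle b\rangle u_k^2\xi/H}.\tag{4.3}$$

Take $b(s,\mathbf n)=c_s$ with $\mathbf c\in\mathbb R^V$. Then $\Sigma_Nb=\mathbf c\cdot\sum_{n\le N}\mathbf f(\omega_n)$ and $\langle b\rangle=\mathbf c\cdot\mathbf v$, and Lévy's continuity theorem applies. □

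COROLLARY 1. *For every real $b\in L^1$, $N^{-2}\Sigma_Nb\xrightarrow{\mathcal D}\langle b\rangle u_k^2\xi/H$. The characteristic function $\phi(t)=Ee^{it\Sigma_1b}$ for a single tree satisfies*

$$\lim_{t\to0+}\frac{\phi(t)-1}{\sqrt t}=L:=-u_k\big(1-i\operatorname{sign}\langle b\rangle\big)\sqrt{|\langle b\rangle|/H}.$$

PROOF. The first claim is (4.3) applied to the multiples of $b$. It implies that $\phi(r/N^2)^N\to e^{L\sqrt r}$ uniformly for $r\in[0,1]$. For large $N$, the function $N\log\phi(r/N^2)-L\sqrt r$ is continuous on $[0,1]$ and vanishes at $0$. Its exponential tends to $1$ uniformly, so it tends to $0$ uniformly. Taking $N=\lfloor t^{-1/2}\rfloor$ and $r=N^2t$ gives $t^{-1/2}\log\phi(t)\to L$. Finally, $\phi(t)-1=(1+o(1))\log\phi(t)$. □

PROOF OF THEOREM 5. Fix $\theta>0$, and put $z=z_\theta$ and $\zeta=ia+zD$. The function $\zeta$ is centered and in $L^2$. Equation (4.1) says exactly that $\langle\frac12\zeta^2+ib-\theta\rangle=0$. So Lemma 1 provides $\mathbf y\in\mathbb C^V$ such that

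$$\tfrac12\zeta^2+ib+\rho\quad\text{is centered, where }\rho=\nabla\mathbf y-\theta .\tag{4.4}$$

We apply Lemma 2 to

$$h=\frac{ia}N+\frac{ib-\theta}{N^2},\qquad\mathbf w=\frac{z\mathbf u}N+\frac{\mathbf y}{N^2},\qquad\delta=\frac\theta{N^2}.$$

Since $\operatorname{Re}z<0$ and $\mathbf u$ is positive, for large $N$ we have $-1\le\operatorname{Re}w_s\le0$ for all $s$. Also, $h+\nabla\mathbf w=\zeta/N+(ib+\rho)/N^2$. Because $\zeta$ is centered, dominated convergence and (4.4) give

$$N^2\big(p_s[e^{h+\nabla\mathbf w}]-1\big)=p_s\Big[N^2\Big(e^{h+\nabla\mathbf w}-1-\frac\zeta N\Big)\Big]\to p_s\big[\tfrac12\zeta^2+ib+\rho\big]=0 .\tag{4.5}$$

To check the domination, write $h+\nabla\mathbf w=\chi+ib/N^2$ with $\chi=\zeta/N+\rho/N^2$. Then $\operatorname{Re}\chi\le\operatorname{Re}\nabla\mathbf w\le1$ at every rule. Hence $|e^\chi-1-\chi|\le2|\chi|^2$ and $|e^{\chi+ib/N^2}-e^\chi|\le3|b|/N^2$. So the integrand in (4.5) is bounded in modulus by $2(|\zeta|+|\rho|)^2+|\rho|+3|b|$, which is in $L^1$.

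By (4.5), Lemma 2 applies with $\varepsilon=o(N^{-2})$, so that $\varepsilon/(1-e^{-\delta})\to0$. Also $Nw_k\to z_\theta u_k$. With $U_N=N^{-1}\Sigma_Na+N^{-2}\Sigma_Nb$, we have therefore shown that

$$Ee^{iU_N-\theta T/N^2}\to e^{z_\theta u_k}\qquad\text{for every }\theta>0 .\tag{4.6}$$

It remains to remove the discount. By the case $a=b=0$ of (4.6),

$$\big|Ee^{iU_N}-Ee^{iU_N-\theta T/N^2}\big|\le1-Ee^{-\theta T/N^2}\to1-e^{-u_k\sqrt{2\theta/H}} .$$

Thus $\limsup_N|Ee^{iU_N}-e^{z_\theta u_k}|\le u_k\sqrt{2\theta/H}$. Let $\theta\to0$. □

**5. Fluctuations of the relative frequencies of types.** Here the function to be summed has mean zero but is not centered. Lemma 1 centers it at the cost of a deterministic shift.

PROOF OF THEOREM 2. Let $g(s,\mathbf n)=c_s-\mathbf c\cdot\mathbf v$. Then $\langle g\rangle=0$, and the vector $\boldsymbol\eta$ of Lemma 1 is the one in the theorem. The function

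$$a=g+\nabla\boldsymbol\eta=\mathbf n\cdot\boldsymbol\eta-\gamma_s,\qquad\gamma_s:=\eta_s-c_s+\mathbf c\cdot\mathbf v,$$

is centered and in $L^2$. By (3.1) with $m=T$,

$$\mathbf c\cdot\sum_{n=1}^N\big(\mathbf f(\omega_n)-|\omega_n|\mathbf v\big)=\Sigma_Ng=\Sigma_Na+N\eta_k .$$

Theorem 5 with $b\equiv K$ shows that the joint characteristic function tends to $e^{z_0u_k+i\eta_k}$.

To identify $z_0$, note that $E_Q(\mathbf X\cdot\boldsymbol\eta)=\mathbf v\cdot\boldsymbol\eta=0$, and that under $p_s$ the means of $\mathbf n\cdot\boldsymbol\eta$ and $\mathbf n\cdot\mathbf u$ are $\gamma_s$ and $u_s$. Therefore

$$\langle aD\rangle=E_Q[(\mathbf X\cdot\boldsymbol\eta)(\mathbf X\cdot\mathbf u)]-\sum_sv_s\gamma_su_s=A,$$

$$\langle a^2\rangle=E_Q(\mathbf X\cdot\boldsymbol\eta)^2-\sum_sv_s\gamma_s^2=-B .$$

So (4.1) with $\theta=0$ is (2.2). The limit is continuous in $(\mathbf c,K)$ by (4.2), and Lévy's continuity theorem gives the joint convergence. By Theorem 1, $W$ has the law of $u_k^2\xi/H$, so $W>0$ a.s. The last claim follows by continuous mapping. □

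**6. Fluctuations of the relative frequencies of branching rules.** In this case the function to be summed is already centered.

PROOF OF THEOREM 3. Apply Theorem 5 to

$$a(s,\mathbf n)=\mathbf 1_{\{s=j\}}\Big(\sum_\mu c_\mu\mathbf 1_{\{\mathbf n=\mathbf n_\mu\}}-\mathbf c\cdot\mathbf q\Big),\qquad b(s,\mathbf n)=K\mathbf 1_{\{s=j\}} .$$

Then $\Sigma_Na=\mathbf c\cdot\sum_{n\le N}(\mathbf F(\omega_n)-f(j;\omega_n)\mathbf q)$ and $\Sigma_Nb=K\sum_{n\le N}f(j;\omega_n)$. Moreover,

$$\langle aD\rangle=v_jA,\qquad\langle a^2\rangle=-v_jB,\qquad\langle b\rangle=v_jK .$$

So (4.1) with $\theta=0$ is (2.3). Conclude as in Section 5, with $W$ now distributed as $v_ju_k^2\xi/H$. □

To check the sign of $B$, take one type with $p_1(0)=p_1(2)=\frac12$, and let $\ell=1$ and $\mathbf n_1=0$. Every tree has $(|\omega|+1)/2$ leaves, so $Z=\frac12$, and $z=ic/2$ when $K=0$. Here $H=1$ and $A=-c/2$. Equation (2.3) then forces $B=-c^2/4$, in agreement with Theorem 3.

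**7. Estimation of the right eigenvector.** We use the exploration of Section 3 and Rosenthal's inequality ([8], Theorem 2.12). The latter states that, with an absolute constant $C$, martingale differences $d_m$ satisfy

$$E\Big(\sum_{m\le l}d_m\Big)^4\le C\,E\Big(\sum_{m\le l}E(d_m^2\mid\mathcal F_{m-1})\Big)^2+C\sum_{m\le l}Ed_m^4 .\tag{7.1}$$

Below, $C$ denotes constants that do not depend on $N$ or $\lambda$.

PROOF OF THEOREM 4. For $\lambda\in(0,1)$, put

$$\varepsilon=1-\lambda,\qquad S=\sum_{n=1}^NS(\omega_n,\lambda),\qquad\mathbf r=\varepsilon\sum_{d\ge0}\lambda^dM^d\mathbf 1 .$$

Then $ES=Nr_k/\varepsilon$ and $\mathbf r=\varepsilon\mathbf 1+\lambda M\mathbf r$. Since $M^d\mathbf 1\to\mathbf u$, the vector $\mathbf r$ is bounded uniformly in $\lambda$ and tends to $\mathbf u$ as $\lambda\to1$.

If $x_m$ applies the rule $s\to\mathbf n$, let

$$d_m=\lambda^{|x_m|+1}\big(\mathbf n\cdot\mathbf r-(M\mathbf r)_s\big)=\lambda^{|x_m|}\big(\varepsilon+\lambda\,\mathbf n\cdot\mathbf r-r_s\big),$$

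and let $d_m=0$ for $m>T$. The first expression shows that the $d_m$ are martingale differences, with

$$\sum_mE(d_m^2\mid\mathcal F_{m-1})\le CS,\qquad\sum_mE(d_m^4\mid\mathcal F_{m-1})\le CS .$$

The second expression telescopes over the trees, giving $U:=\sum_md_m=\varepsilon S-Nr_k$.

By orthogonality, $EU^2\le C\,ES\le CN/\varepsilon$. Hence $ES^2\le C(N^2\varepsilon^{-2}+N\varepsilon^{-3})$. Since $S\ge1$, (7.1) and Fatou's lemma yield $EU^4\le C\,ES^2$. Therefore

$$E\Big(\frac{\varepsilon S}N-r_k\Big)^4\le\frac C{(N\varepsilon)^2}+\frac C{(N\varepsilon)^3}.$$

With $\lambda=\lambda_N$, the right side is summable in $N$. So $\varepsilon S/N-r_k\to0$ a.s., while $r_k\to u_k$. □

If $\lambda_N$ is a constant $\lambda$, the same proof gives the limit $r_k$, which tends to $1$ as $\lambda\to0$. So the condition $\lambda_N\to1$ cannot be dropped when $u_k\ne1$.

## REFERENCES

[1] ASMUSSEN, S. and KEIDING, N. (1978). Martingale central limit theorems and asymptotic estimation theory for multitype branching processes. *Adv. in Appl. Probab.* **10** 109–129.

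[2] ATHREYA, K. B. and NEY, P. E. (1972). *Branching Processes.* Springer, New York.

[3] CHAUMONT, L. and LIU, R. (2016). Coding multitype forests: Application to the law of the total population of branching forests. *Trans. Amer. Math. Soc.* **368** 2723–2747. arXiv:1302.0195.

[4] CHAUMONT, L. and MAROLLEAU, M. (2020). Fluctuation theory for spectrally positive additive Lévy fields. *Electron. J. Probab.* **25**. arXiv:1912.10474.

[5] CHI, Z. (2004). Limit laws of estimators for critical multi-type Galton–Watson processes. *Ann. Appl. Probab.* **14** 1992–2015. arXiv:math/0503552.

[6] GOOD, I. J. (1960). Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. *Proc. Cambridge Philos. Soc.* **56** 367–380.

[7] GORDIN, M. I. and LIFŠIC, B. A. (1978). The central limit theorem for stationary Markov processes. *Soviet Math. Dokl.* **19** 392–394.

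[8] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[9] MIERMONT, G. (2008). Invariance principles for spatial multitype Galton–Watson trees. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 1128–1161. arXiv:math/0610807.

[10] OTTER, R. (1949). The multiplicative process. *Ann. Math. Statist.* **20** 206–224.

[11] PAPANICOLAOU, G. C., STROOCK, D. and VARADHAN, S. R. S. (1977). Martingale approach to some limit theorems. In *Papers from the Duke Turbulence Conference.* Duke Univ., Durham, NC.

[12] WALD, A. (1944). On cumulative sums of random variables. *Ann. Math. Statist.* **15** 283–296.
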